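# Optimally robust entangled states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the most robust entangled states of two $d$-level systems, using the exact tangle and no ansatz for the state. For arbitrary local environments, an algebraic quantity fixes the loss of tangle up to factors that depend only on the Schmidt coefficients. For spontaneous decay through one coupling operator, we find the optimum for every initial tangle and all times. For dephasing, the least possible loss of a tangle $\tau_0\le1$ is of order $t^{\lfloor d/2\rfloor}$, and we find its prefactor for even $d$. This disproves the conjecture that pointer bases are the optimal Schmidt bases.

---

Entanglement that is stored or distributed has to survive contact with an environment. Equally entangled states can lose their entanglement at very different speeds, and subsystems with many levels leave much room for a good choice. Given local environments and an initial tangle $\tau_0>0$, we therefore ask for

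$$\tau_{\rm opt}(t)=\max\big\{\tau(\varrho_t)\ \big|\ \varrho_0=|\Psi\rangle\langle\Psi|,\ \tau(\Psi)=\tau_0\big\}.\tag{1}$$

For two qubits, questions of this kind have exact answers [1–3]. For $d>2$ levels, an exact evolution law is known for the $G$-concurrence [4], which sees only entanglement that involves all levels. The tangle has been followed through bounds and numerics [5]. Mintert [6] optimized the initial increment of an estimate of the tangle over states whose Schmidt bases are the pointer bases of the environment. From numerical evidence he conjectured that this restriction costs nothing, and he observed that the states so found remain the best ones at later times.

Here, we treat Eq. (1) itself. We first bound the loss of tangle from both sides for arbitrary local channels, Eq. (7). We then solve the decay model of Ref. [6] completely, Eq. (12), along with wide ranges of a more general model. For dephasing, we identify the optimal power of $t$, Eq. (14), and give the optimal prefactor for even $d$ and $\tau_0\le1$, Eq. (19). Both the conjecture and the observation fail for the exact tangle, already with four levels.

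We write a vector $\Psi$ of the subsystems $A$ and $B$ as a $d\times d$ matrix. Local operators act as $K\Psi K'^T$, and the Schmidt coefficients $\lambda_0\ge\lambda_1\ge\dots$ are the squared singular values. With $e_2(\lambda)=\sum_{i<j}\lambda_i\lambda_j$, the concurrence of a possibly unnormalized vector is $c(\Psi)=2\sqrt{e_2(\lambda)}$. Thus $c^2/4$ is the sum of the squared moduli of all $2\times2$ minors. For mixed states, $c(\varrho)=\inf\sum_yc(\Psi_y)$ over all decompositions $\varrho=\sum_y|\Psi_y\rangle\langle\Psi_y|$. This quantity is convex and does not increase under local operations [7]. The tangle is $\tau=c^2$, and the estimate of Ref. [6] rests on the bound [8]

$$\tau(\varrho)\ge2\,(\mathrm{Tr}\,\varrho^2-\mathrm{Tr}\,\varrho_A^2).\tag{2}$$

A lower bound cannot prove that a state is optimal. We obtain an upper bound by measuring the environment, as in the theory of quantum trajectories [9]. Let $\rho=\Psi\Psi^\dagger$ have rank $k\ge2$ and smallest nonzero eigenvalue $\lambda_{\min}$, and call its range the Schmidt support. For Hermitian $X,Y$ on $A$, define

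$$[X,Y]=\frac2{\tau_0}\big(\mathrm{Tr}\rho X\,\mathrm{Tr}\rho Y-\mathrm{Tr}\rho X\rho Y\big),\quad \omega(X)=[1,X],\quad N(X)^2=\omega(X)^2-[X,X].\tag{3}$$

Then $c(K\Psi)^2=\tau_0[K^\dagger K,K^\dagger K]$. The functional $\omega$ is a state, with weights $2\lambda_i(1-\lambda_i)/\tau_0\le1/2$. The form $N^2$ is unchanged if a multiple of the identity is added to $X$. Choosing $\mathrm{Tr}\rho X=0$ gives

$$\tau_0N(X)^2\ge2\,\mathrm{Tr}\rho X\rho X\ge2\lambda_{\min}^2\|X^\circ\|_2^2,\tag{4}$$

where $X^\circ$ is the traceless part of the compression of $X$ to the Schmidt support. So $N$ is a seminorm that vanishes exactly when this compression is scalar.

Let the channel on $A$ be given by an isometry $V$ into system and environment. For a Hermitian operator $O$ of finite rank on the environment, put $\widehat O=V^\dagger(1\otimes O)V$. *Whatever channel acts on $B$, the final tangle obeys*

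$$\frac\tau{\tau_0}\le1-\frac{N(\widehat O)^2}{\omega(\widehat{O^2})}.\tag{5}$$

The argument is of Cramér–Rao type [10]. An eigenbasis of $O$, with eigenvalues $o_y$, defines Kraus operators $K_y$. Let $\omega_y\ge N_y$ be the values of $\omega$ and $N$ on $K_y^\dagger K_y$, and drop the terms with $\omega_y=0$. Since $\sum_y\omega_y=1$, the Cauchy–Schwarz inequality gives

$$\sqrt{\frac\tau{\tau_0}}\le\sum_y\sqrt{\omega_y^2-N_y^2}\le\Big(1-\sum_y\frac{N_y^2}{\omega_y}\Big)^{1/2},\qquad N(\widehat O)^2\le\Big(\sum_y|o_y|N_y\Big)^2\le\omega(\widehat{O^2})\sum_y\frac{N_y^2}{\omega_y}.$$

Together these prove Eq. (5).

The two bounds combine into an algebraic estimate with a controlled error. Restrict the Kraus operators to the Schmidt support, and choose them so that $\mathrm{Tr}K_a^\dagger K_b=kw_a\delta_{ab}$ with $w_a>0$. Define

$$\epsilon_A=\frac2k\sum_{a,b}\frac{\|(K_a^\dagger K_b)^\circ\|_2^2}{w_a+w_b}.\tag{6}$$

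Let $1-\delta_A$ be the largest entanglement fidelity that a recovery channel achieves for the maximally mixed state on the support. Define $\epsilon_B$ and $\delta_B$ likewise. *For arbitrary local channels,*

$$\frac{2\lambda_{\min}^2}{k^2}(\epsilon_A+\epsilon_B)\le\tau_0-\tau\le6k(\delta_A+\delta_B)\le6k(\epsilon_A+\epsilon_B).\tag{7}$$

Schumacher and Westmoreland showed that entanglement of formation is conserved exactly when the noise is correctable [11]. Buscemi bounded the recovery error by the square root of the loss, with a factor that grows with $d$ [12]. A numerical correlation between entanglement decay and correctability was reported in Ref. [13], and algebraic estimates of $\delta$ are known [14]. Equation (7) is linear in both directions and independent of $d$, so it preserves the power of $t$ with which entanglement is lost.

For the first inequality, expand Eq. (6) in an orthonormal basis of the $k^2-1$ traceless Hermitian matrices. For one basis element $G$, the numbers $b_{ab}=\mathrm{Tr}\,GK_a^\dagger K_b$ satisfy

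$$Q=\sum_{a,b}\frac{2|b_{ab}|^2}{w_a+w_b}\ge\frac{\epsilon_A}k.$$

Take $O_{ab}=2\bar b_{ab}/(w_a+w_b)$. Then $\|\widehat O^\circ\|_2\ge\mathrm{Tr}\,G\widehat O=Q$ and $\omega(\widehat{O^2})\le\frac12\mathrm{Tr}\,\widehat{O^2}=kQ/2$. Equations (4) and (5) give $\tau_0-\tau\ge4\lambda_{\min}^2\epsilon_A/k^2$, which we average with the same bound for $B$.

For the second inequality, apply the optimal recoveries, which cannot increase $\tau$. Choose all Kraus operators of a recovered channel traceless except for one, $R$. Then $|\mathrm{Tr}R|^2=k^2(1-\delta)$, and hence $\mathrm{Tr}(1-R^\dagger R)\le k\delta$. As $R^\dagger R\le1$, each eigenvalue of $R^\dagger R$ and each product of two of them is at least $1-k\delta$. With $e=k(\delta_A+\delta_B)$, the vector $\Phi=R_A\Psi R_B^T$ therefore has $c(\Phi)^2\ge(1-e)\tau_0$. The recovered state is $|\Phi\rangle\langle\Phi|$ plus a positive operator of trace at most $e$. Equation (2) now yields $\tau\ge c(\Phi)^2-4e\ge\tau_0-6e$.

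For the third inequality, entangle the support maximally with a reference system. Let $\alpha$ be the final state of reference and environment, and let $\beta=k^{-1}1\otimes\mathrm{diag}(w)$ be the product of its marginals. The fidelity $F=\|\sqrt\alpha\sqrt\beta\|_1$ satisfies $\delta\le1-F^2$ [15]. In a suitable basis, it equals $\sum_y\sqrt{\alpha_y\beta_y}$ in terms of the diagonal elements [16]. Therefore

$$\delta\le2(1-F)=\sum_y(\sqrt{\alpha_y}-\sqrt{\beta_y})^2\le\sum_y\frac{(\alpha_y-\beta_y)^2}{\beta_y}=:\chi.$$

With $H=\mathrm{diag}(\alpha_y/\beta_y-1)$, one has $\chi=\mathrm{Tr}H(\alpha-\beta)=\mathrm{Tr}H^2\beta$. The blocks of $\alpha-\beta$ are the transposes of $(K_a^\dagger K_b)^\circ/k$. The Cauchy–Schwarz inequality in the eigenbasis of $\beta$ thus gives $\chi^2\le\epsilon\,\mathrm{Tr}H^2\beta=\epsilon\chi$, so that $\delta\le\epsilon$.

From now on, each subsystem evolves under a master equation $\dot\varrho=\sum_{a=1}^r(2\sigma_a\varrho\sigma_a^\dagger-\{\sigma_a^\dagger\sigma_a,\varrho\})$, normalized as in Ref. [6]. *The loss of tangle is $O(t^2)$ if, on both subsystems,*

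$$\sigma_a^\circ=(\sigma_a^\dagger\sigma_b)^\circ=0\quad\text{for all }a,b.\tag{8}$$

*Otherwise it is at least a positive multiple of $t$ at short times.*

Indeed, the expansion in the number of jumps gives $V=1\otimes|0\rangle+\sqrt{2t}\sum_a\sigma_a\otimes|a\rangle+O(t)$. Equation (8) is the Knill–Laflamme condition for exact correction of the errors $1,\sigma_a$ [17]. If it holds, $\delta$ is at most the squared norm of the remainder, and Eq. (7) applies. If it fails, use Eq. (5) with $O=z|0\rangle\langle a|+{\rm h.c.}$ or $O=z|a\rangle\langle b|+{\rm h.c.}$, for suitable $z\in\{1,i\}$. The quotient is then at least of order $t/1$ or $t^2/t$, respectively.

Liu recently proved that any $m$ Hermitian matrices of size $d\ge m+2$ have scalar compressions to a common two-dimensional subspace [18]. Every tangle $\tau_0\le1$ can thus be given a vanishing initial increment once $d\ge(r+1)^2+1$, whatever the coupling operators are.

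We turn to spontaneous decay, with coupling operators $\sqrt{\gamma_i}\,|0\rangle\langle i|$ and rates $0=\gamma_0\le\gamma_1\le\dots$ that may differ between the subsystems. Let $\eta_i=e^{-2\gamma_it}$ and $\theta_i=\eta_i^A\eta_i^B$, and name the subsystems so that $\eta_1^B\ge\eta_1^A$. Define

$$\tau_*(t)=\max\Big\{4\sum_{i<j}\theta_i\theta_j\lambda_i\lambda_j\ \Big|\ 4e_2(\lambda)=\tau_0\Big\},\tag{9}$$

where $\lambda$ runs over decreasing probability vectors, and let $\lambda$ attain this maximum. *For all rates, tangles and times,*

$$\eta_1^B\,\tau_*(t)\le\tau_{\rm opt}(t)\le\tau_*(t).\tag{10}$$

*Moreover, $\tau_{\rm opt}(t)=\tau_*(t)$ in each of the following situations:*

(i) *One subsystem has a second stable level, $\eta_1^B=1$.*

(ii) *The initial tangle is $\tau_0\le1$. Then $\tau_*=\theta_1\tau_0$, and we take $\lambda$ with two nonzero entries.*

(iii) *The maximizer satisfies $\sum_{i\ge2}\theta_i\lambda_i\ge\sqrt{2\theta_1\lambda_0\lambda_1}$.*

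*An optimal state is $\sum_i\sqrt{\lambda_i}\,|ii\rangle$ in case (iii). In cases (i) and (ii) it is*

$$\sqrt{\lambda_0}\,|01\rangle+\sqrt{\lambda_1}\,|10\rangle+\sum_{i\ge2}\sqrt{\lambda_i}\,|ii\rangle.\tag{11}$$

For qubits, the advantage of such states is known [2]. Case (i) includes all one-sided decay. Case (iii) covers large tangles: with $P=\sum_i\lambda_i^2=1-\tau_0/2$, it holds whenever $\theta_{d-1}(1-\sqrt{2P})\ge\sqrt P$. For every $\tau_0\ge5/3$, this is true during a finite initial interval.

The decay operator of Ref. [6], $\sum_{i\ge1}i^q|0\rangle\langle i|$, has rank one. After a rotation of the excited levels it has the single nonzero rate $\gamma=\sum_{i=1}^{d-1}i^{2q}$. It therefore falls under case (i) for $d\ge3$, and under case (ii) for $d=2$. Equation (9) then asks for the smallest $\lambda_{d-1}$ that is compatible with $P$. If this value is positive, all other coefficients are equal. *For this model on both subsystems, for every $\tau_0$ and all times,*

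$$\tau_{\rm opt}(t)=\tau_0-4(1-e^{-4\gamma t})\,\lambda_*(1-\lambda_*),\qquad\lambda_*=\max\Big\{0,\frac{1-\sqrt{(d-1)(dP-1)}}d\Big\}.\tag{12}$$

To prove the upper bound in Eq. (10), note that every Kraus operator except $K=\mathrm{diag}\sqrt{\eta_i}$ is proportional to some $|0\rangle\langle i|$. Hence $\varrho_t$ is the sum of $|X\rangle\langle X|$, with $X=K_A\Psi K_B$, and of product states created by jumps. It follows that $c(\varrho_t)\le c(X)$. By Horn's inequalities for products of matrices [19], the squared singular values of $X$ are log-majorized by the numbers $\theta_i\lambda_i(\Psi)$. The function $e_2$ is symmetric, increasing and convex in the logarithms of its arguments. Therefore $c(X)^2\le\tau_*$, where vanishing coefficients are covered by continuity.

For the lower bounds, let $J$ be the span of the product vectors created by jumps. Any two decompositions of $\varrho_t$ are related by an isometry [20]. Every decomposition thus consists of vectors $z_yX+\Xi_y$ with $\Xi_y\in J$, $\sum_y|z_y|^2=1$ and $\sum_y\bar z_y\Xi_y=0$. Suppose that a linear functional $\ell$ satisfies

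$$c(X+\Xi)\ge c(X)+\mathrm{Re}\,\ell(\Xi)\quad\text{for all }\Xi\in J.\tag{13}$$

Homogeneity gives $c(z_yX+\Xi_y)\ge|z_y|^2c(X)+\mathrm{Re}\,\ell(\bar z_y\Xi_y)$, and summation gives $c(\varrho_t)=c(X)$.

For the state (11), $J$ lies in the span of $|00\rangle$, $|0i\rangle$ and $|i0\rangle$ with $i\ge2$. Order the rows as $0,2,\dots,d-1,1$ and the columns as $1,2,\dots,d-1,0$. Then $X$ is diagonal and $\Xi$ is strictly upper triangular. The principal minors do not depend on $\Xi$, so Eq. (13) holds with $\ell=0$, and

$$\tau(\varrho_t)=4e_2(\eta_1^B\lambda_0,\ \eta_1^A\lambda_1,\ \theta_2\lambda_2,\dots).$$

This proves the lower bound in Eq. (10), and case (i). Case (ii) follows because $\theta_i\theta_j\le\theta_1$ for all $i<j$. By convexity, no mixed initial state exceeds $\theta_1\tau_0$ either. In particular, a third level never helps when $\tau_0\le1$, in contrast to what the estimate of Ref. [6] suggests.

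In case (iii), put $y_i=\theta_i\lambda_i$, $S=\sum_{i\ge1}y_i$, $S_1=S-y_1$ and $E=e_2(y_1,y_2,\dots)$. Jumps affect only row and column $0$, so

$$X+\Xi=\begin{pmatrix}u&a^T\\b&Y\end{pmatrix},\qquad Y=\mathrm{diag}(\sqrt{y_1},\sqrt{y_2},\dots).$$

Summing the minors, and then minimizing over $\zeta=\|a\|\|b\|$, gives

$$\begin{aligned}\tfrac14c^2&=\|uY-ba^T\|_2^2+\sum_{l\ge1}(S-y_l)(|a_l|^2+|b_l|^2)+E\\&\ge|u|^2S+E+\zeta^2-2\zeta(|u|\sqrt{y_1}-S_1)\\&\ge|u|^2S+E-\max\{0,|u|\sqrt{y_1}-S_1\}^2.\end{aligned}$$

The hypothesis reads $S_1^2\ge2y_0y_1$. It bounds the subtracted term by $y_1(|u|-\sqrt{y_0})^2$. Since $2E=S^2-\sum_{i\ge1}y_i^2\ge SS_1$, it also implies $y_0y_1S\le S_1E$, that is, $y_1\le SE/(y_0S+E)$. Consequently

$$\tfrac14c^2\ge|u|^2S+E-\frac{SE(|u|-\sqrt{y_0})^2}{y_0S+E}=\frac{(|u|\sqrt{y_0}\,S+E)^2}{y_0S+E}.$$

Take the square root and use $|u|\ge\mathrm{Re}\,u$. The resulting bound is affine in $\Xi$ and exact at $\Xi=0$, which is Eq. (13).

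Dephasing leads to a different kind of optimum. Let both subsystems couple through $L=\sum_ix_i|i\rangle\langle i|$ with $x_0<\dots<x_{d-1}$. The model of Ref. [6] is $x_i=(i+1)^q$. Let $k=\lceil2/(2-\tau_0)\rceil$ be the smallest Schmidt rank that can carry the tangle $\tau_0$. Let $\nu\ge1$ be the largest integer such that all $L^j$ with $j\le2\nu-2$ have scalar compressions to a common $k$-dimensional subspace. *There are positive constants $C_1,C_2$ such that, at short times,*

$$C_1t^\nu\le\tau_0-\tau_{\rm opt}(t)\le C_2t^\nu.\tag{14}$$

The channel multiplies $|i\rangle\langle j|$ by $e^{-t(x_i-x_j)^2}$. We can therefore take $V|i\rangle=|i\rangle\otimes|sx_i\rangle$, with $s=\sqrt{2t}$ and the coherent states

$$|sx\rangle=e^{-tx^2}\sum_n\frac{(sx)^n}{\sqrt{n!}}|n\rangle=\sum_j(sx)^j|\xi_j\rangle.$$

Here $|\xi_j\rangle$ is $|j\rangle/\sqrt{j!}$ plus a fixed combination of $|j-2\rangle,|j-4\rangle,\dots$. The subspace that defines $\nu$ corrects $1,L,\dots,L^{\nu-1}$, and the remainder of $V$ is $O(s^\nu)$. Used as Schmidt support on both sides, it gives $\delta=O(t^\nu)$. Equation (7) then yields the right inequality.

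For the left inequality, use $O=|n-1\rangle\langle n|+{\rm h.c.}$ and $O=|n\rangle\langle n|$ in Eq. (5). These are the measurements that resolve moments in subdiffraction imaging [21]. They give, for $t\le1$,

$$1-\tau/\tau_0\ge{\rm const}\cdot t^nN(L^je^{-2tL^2})^2,\qquad j=2n-1,\ 2n,\tag{15}$$

with a positive constant that does not depend on $\Psi$. Since $[X,X]=0$ for rank-one $X$, we have $N(|i\rangle\langle i|)=\omega(|i\rangle\langle i|)$, and hence $N(f(L))\le\max_i|f(x_i)|$. The exponential in Eq. (15) thus changes $N$ only by $O(t)$, uniformly in $\Psi$. The states of tangle $\tau_0$ form a compact set and have Schmidt rank at least $k$. On this set, the continuous function $\max_{j\le2\nu}N(L^j)$ has no zero, by the definition of $\nu$. It is therefore bounded away from zero, which proves Eq. (14).

The exponent satisfies

$$\Big\lfloor\frac{d+k-2}{2k-2}\Big\rfloor\le\nu\le\Big\lfloor\frac dk\Big\rfloor,\qquad\text{so that}\quad\nu=\Big\lfloor\frac d2\Big\rfloor\ \text{ for }\tau_0\le1.\tag{16}$$

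The lower bound is the code construction of Ref. [22]. By Tverberg's theorem, $(k-1)(2\nu-1)+1$ points $(x_i,\dots,x_i^{2\nu-2})$ can be split into $k$ groups whose convex hulls share a point. The square roots of the convex weights are the amplitudes of $k$ suitable basis vectors.

The upper bound is a counting argument, as in Ref. [23]. Let $\mu(f)$ be the scalar to which a polynomial $f(L)$ compresses. Suppose that $\mu(f^2)=0$ for a real $f\ne0$ of degree below $\nu$. Then the subspace involves fewer than $\nu$ levels. By interpolation, the projector on each of them has a scalar compression, which has rank at most one and so vanishes. This is impossible. Hence $\mu$ has orthonormal polynomials $\pi_0,\dots,\pi_{\nu-1}$. The operators $\pi_l(L)$ map the subspace onto $\nu$ orthogonal copies, and $k\nu\le d$.

*The lower bound in Eq. (16) is exact for every $k$ if $x_{i+1}\ge4x_i>0$*, for instance if $q\ge d\ln4$. Rapidly growing point sets are extremal in a similar way in discrete geometry [24]. If $\mu(f)$ is positive, or nonnegative, then so is $f(x_i)$ for at least $k$ levels. For $\nu\ge2$, let $n=2\nu-2$ and $r_j=\mu(x^j)/\mu(x^{j-1})$, which is nondecreasing in $j$. Consider the polynomials

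$$r_1-x,\qquad x^{j-1}(x-r_j/2)(2r_{j+1}-x)\quad(1\le j<n),\qquad x^{n-1}(x-r_n).$$

Their means are $0$, $\mu(x^j)r_j/2>0$ and $0$. So each of the $n+1$ intervals $(0,r_1]$, $(r_j/2,2r_{j+1})$ and $[r_n,\infty)$ contains at least $k$ levels. Each interval meets its predecessors only within some $(r_j/2,2r_j)$, which holds at most one level. Thus $d\ge k+n(k-1)$, as claimed.

Whether the initial increment can vanish, that is, whether $\nu\ge2$, can be decided for every spectrum. Li and Sze proved that the scalars of the rank-$k$ scalar compressions of a normal matrix form the intersection of the convex hulls of all sets of $d-k+1$ eigenvalues [25]. Apply this to $L+iL^2$, with $d\ge2k$. The points $(x_i,x_i^2)$ are the vertices of a convex polygon. The intersection is what remains after each run of $k-1$ cyclically consecutive vertices is cut off along the chord through its two neighbors. Together with Eq. (16), this determines $\nu$ for all spectra and tangles if $d\le8$.

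*For equidistant levels, the initial increment can vanish if and only if*

$$k\le\sqrt{d^2+(d-1)^2}-d+1.\tag{17}$$

To see this, center the spectrum at zero with unit spacing. By symmetry and convexity, it suffices to test points $(0,v)$. A chord from $x$ to $x'$ meets this axis at height $-xx'$. The chords therefore require

$$k^2-\varepsilon\le4v\le(d-k)^2-(k-1)^2,$$

where $\varepsilon\in\{0,1\}$ is the parity of $k+d-1$, and any such point lies in the polygon. A solution exists if and only if $(k+d-1)^2\le2d(d-1)+\varepsilon$. By parity, $\varepsilon$ may be replaced by $1$, which gives Eq. (17). For $d<2k$ this inequality fails, in agreement with Eq. (16). The protected Schmidt rank thus grows as $(\sqrt2-1)d$, whereas Tverberg's theorem guarantees only about $d/3$.

For $\tau_0\le1$ and even $d=2\nu$, we can also determine the prefactor. Put $g_i=\prod_{j\ne i}(x_i-x_j)^{-1}$, $Z=\frac12\sum_i|g_i|$, $p_i=|g_i|/Z$ and $\Delta=\sum_{i\,\rm odd}x_i-\sum_{i\,\rm even}x_i$. Consider the state

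$$\sqrt{\lambda_0}\,|\mathsf{ee}\rangle+\sqrt{\lambda_1}\,|\mathsf{oo}\rangle,\qquad|\mathsf e\rangle=\sum_{i\,\rm even}\sqrt{p_i}\,|i\rangle,\quad|\mathsf o\rangle=\sum_{i\,\rm odd}\sqrt{p_i}\,|i\rangle.\tag{18}$$

For equidistant levels, $|\mathsf e\rangle$ and $|\mathsf o\rangle$ are binomial code words [26], and related codes appear in Ref. [23]. We show that no state, of any Schmidt rank and pure or mixed, does better to leading order. *The optimum is*

$$\tau_{\rm opt}(t)=\tau_0\big[1-2Ct^\nu+o(t^\nu)\big],\qquad C=\frac{2^\nu\Delta}{\nu!\,Z},\tag{19}$$

*and the state (18) attains it to this order.* For unit spacing, $C=2\,(d-1)!!$.

Let $\mu_{\mathsf e}$ and $\mu_{\mathsf o}$ denote averages with the weights $p_i$ over even and odd levels. The $g_i$ alternate in sign, and $\sum_ig_if(x_i)$ is the coefficient of $x^{d-1}$ in the polynomial that interpolates $f$. So the two averages are normalized, coincide with one functional $\mu$ up to degree $d-2$, and differ by $1/Z$ on $x^{d-1}$.

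Let $m=\nu-1$, and let $f_{\mathsf e}$ and $f_{\mathsf o}$ be the monic polynomials of degree $\nu$ that vanish on the even and the odd levels. Their difference $f_{\mathsf e}-f_{\mathsf o}$ has degree $m$ and leading coefficient $\Delta$. It is $\mu$-orthogonal to all lower degrees, and

$$\mu\big((f_{\mathsf e}-f_{\mathsf o})x^m\big)=(\mu_{\mathsf o}-\mu_{\mathsf e})(f_{\mathsf e}x^m)=1/Z.$$

Hence the orthonormal polynomial is $\pi_m=\sqrt{Z/\Delta}\,(f_{\mathsf e}-f_{\mathsf o})$, and

$$(\mu_{\mathsf o}-\mu_{\mathsf e})(\pi_mx^\nu)=\sqrt{\Delta/Z}.\tag{20}$$

To bound all states, first let only $A$ dephase. Take any sequence of times $t\to0$ and entangled pure states whose relative loss of tangle is $O(t^\nu)$. Equation (15) forces $N(L^j)\to0$ for $j\le d-2$. By interpolation,

$$N(f(L))=N(L^{d-1})\Big|\sum_ig_if(x_i)\Big|+o(1).$$

On the projectors $|i\rangle\langle i|$, $N$ equals $\omega$, and these values sum to one. Thus $N(L^{d-1})\to1/(2Z)$, and

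$$\omega(f(L))\to\tfrac12(\mu_{\mathsf o}+\mu_{\mathsf e})(f),\qquad N(f(L))\to\tfrac12\big|(\mu_{\mathsf o}-\mu_{\mathsf e})(f)\big|.\tag{21}$$

There is a unit vector $|u\rangle$ in the span of $|0\rangle,\dots,|m\rangle$ with $\langle u|sx\rangle=\kappa s^m\pi_m(x)e^{-tx^2}$, where $\kappa$ tends to a positive constant. Take $O=|u\rangle\langle\nu|+{\rm h.c.}$ Equations (20) and (21) give

$$N(\widehat O)^2=\kappa^2s^{2m+2\nu}\frac\Delta{\nu!\,Z}\,(1+o(1)),\qquad\omega(\widehat{O^2})=\kappa^2s^{2m}(1+o(1)).$$

Since the sequence was arbitrary, Eq. (5) shows that one-sided dephasing multiplies the tangle by at most $1-Ct^\nu+o(t^\nu)$, uniformly over pure states. Convexity extends this to mixed states. Applying it to $A$ and then to $B$ gives the upper bound in Eq. (19).

The state (18) can be followed exactly, for any normalized weights $p_i$. Let $R_{\mathsf e}$ and $R_{\mathsf o}$ have the columns $\sqrt{p_i}\,|sx_i\rangle$ with even and odd $i$. The channel maps $|\mathsf e\rangle\langle\mathsf o|$ to the matrix $M=R_{\mathsf e}^\dagger R_{\mathsf o}$, and

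$$\tau(\varrho_t)=\tau_0F^4,\qquad F=\|M\|_1.\tag{22}$$

Indeed, $F$ is the fidelity of the two environment states. Measuring both environments in the basis that attains it [16] gives $c\le\sqrt{\tau_0}\,F^2$. Conversely, let $|a_l\rangle$ and $|b_l\rangle$ be the singular vectors of $M$, and apply the Kraus operators $|0\rangle\langle a_l|+|1\rangle\langle b_l|$ on each side. This leaves a state on the span of $|00\rangle$ and $|11\rangle$ with coherence $\sqrt{\lambda_0\lambda_1}\,F^2$, whose concurrence is $\sqrt{\tau_0}\,F^2$.

It remains to bound $2(1-F)=\min_U\|R_{\mathsf e}U-R_{\mathsf o}\|_2^2$, where $U$ is unitary. The orthogonal matrices $\sqrt{p_i}\,\pi_l(x_i)$ turn the columns into

$$|v_l^{\mathsf e}\rangle=\sum_js^j\mu_{\mathsf e}(\pi_lx^j)|\xi_j\rangle,\qquad l=0,\dots,m,$$

and likewise for $\mathsf o$. Column $l$ starts with a nonzero multiple of $s^l|\xi_l\rangle$. For $l<m$, the even and odd columns differ by $O(s^{\nu+1})$. For $l=m$, Eq. (20) gives the difference $s^\nu\sqrt{\Delta/Z}\,|\xi_\nu\rangle+O(s^{\nu+1})$.

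Now $|\xi_\nu\rangle$ is $|\nu\rangle/\sqrt{\nu!}$ plus a combination of the $|\xi_l\rangle$ with $l<m$. We cancel this combination by rotating each pair of even columns $(l,m)$ through an angle $O(s^{\nu-l})$. All other changes caused by these rotations are $O(s^{\nu+1})$. Hence $2(1-F)\le Ct^\nu(1+o(1))$, which completes the proof of Eq. (19).

Let us compare these results with the pointer-basis ansatz. If the Schmidt vectors are eigenvectors of $L$, then $L^\circ\ne0$, and tangle is lost linearly in time. *The ansatz therefore fails for every nondegenerate spectrum with $d\ge4$ and every $\tau_0\le1$.* For equidistant levels it fails throughout the range (17). In these cases its loss exceeds the optimal one by a factor that diverges as $t\to0$. The estimate (2) misses this effect because it responds to the loss of purity, which also occurs when the errors are correctable.

Finally, consider finite times, with $d=4$, unit spacing and $\tau_0\le1$. Take the weights $p=(a,1-a,1-a,a)$ in Eq. (18), and let $h=e^{-8t}$. For a $2\times2$ matrix, $\|M\|_1^2=\|M\|_2^2+2|\det M|$, so

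$$F_a^2=e^{-2t}\big[1+(1-h)\big(2a-(3+h)a^2\big)\big].$$

For $t>0$, the unique maximum lies at $a=1/(3+h)>1/4$ and gives

$$\tau(\varrho_t)=\frac{16}{(3+e^{-8t})^2}\;\tau_0e^{-4t}.\tag{23}$$

The two-level pointer states selected in Ref. [6] retain $\tau_0e^{-4t}$, and are thus beaten at every $t>0$.

The initially optimal states are beaten as well. They satisfy Eq. (8), so they have Schmidt rank two by the counting argument, and Eq. (21) holds for them exactly, with $a=1/4$. Thus $[f(L),f(L)]=\mu_{\mathsf e}(f)\mu_{\mathsf o}(f)$ on both sides. For Schmidt rank two, $c(K\Psi K'^T)/c(\Psi)$ is the product of the two one-sided ratios [1]. The measurement used for Eq. (22) therefore gives $\tau\le\tau_0F_{1/4}^4$, which is strictly less than Eq. (23). *In this model, no single state is optimal throughout any initial time interval.*

Some cases remain open. For decay outside the situations (i)–(iii), Eq. (10) fixes the optimum only up to the factor $\eta_1^B$. For dephasing, we have not determined the optimum at finite times, nor the prefactor for odd $d$ or $\tau_0>1$. For general spectra with $d\ge9$ and $k\ge3$, we have no closed formula for $\nu$. Beyond the two models, Eq. (7) shows that, for given Schmidt coefficients and up to constant factors, the search for robust entanglement under any local noise is the search for a good approximate code on each side.

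---

[1] T. Konrad, F. de Melo, M. Tiersch, C. Kasztelan, A. Aragão, and A. Buchleitner, Nature Phys. **4**, 99 (2008).

[2] K. M. Fonseca-Romero, J. Martínez-Rincón, and C. Viviescas, arXiv:1210.5645.

[3] C.-Q. Pang *et al.*, arXiv:1202.2798; S. N. Filippov, V. V. Frizen, and D. V. Kolobova, Phys. Rev. A **97**, 012322 (2018).

[4] M. Tiersch, F. de Melo, and A. Buchleitner, Phys. Rev. Lett. **101**, 170502 (2008).

[5] A. R. R. Carvalho, F. Mintert, S. Palzer, and A. Buchleitner, arXiv:quant-ph/0508114; T. Brünner and F. S. Roux, arXiv:1211.3203.

[6] F. Mintert, *Robust entangled states*, arXiv:0901.2527.

[7] P. Rungta *et al.*, Phys. Rev. A **64**, 042315 (2001); P. Rungta and C. M. Caves, Phys. Rev. A **67**, 012307 (2003).

[8] F. Mintert and A. Buchleitner, Phys. Rev. Lett. **98**, 140505 (2007).

[9] A. R. R. Carvalho *et al.*, Phys. Rev. Lett. **98**, 190501 (2007); S. Vogelsberger and D. Spehner, Phys. Rev. A **82**, 052327 (2010).

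[10] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[11] B. Schumacher and M. D. Westmoreland, J. Math. Phys. **43**, 4279 (2002).

[12] F. Buscemi, Phys. Rev. A **77**, 012309 (2008).

[13] S. H. Jacobsen and F. Mintert, arXiv:1302.6450.

[14] C. Bény and O. Oreshkov, Phys. Rev. Lett. **104**, 120501 (2010); G. Zheng, W. He, G. Lee, and L. Jiang, Phys. Rev. Lett. **132**, 250602 (2024).

[15] B. Schumacher and M. D. Westmoreland, Quantum Inf. Process. **1**, 5 (2002).

[16] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).

[17] E. Knill and R. Laflamme, Phys. Rev. A **55**, 900 (1997).

[18] B. Liu, arXiv:2612.14414.

[19] A. Horn, Proc. Natl. Acad. Sci. USA **36**, 374 (1950).

[20] L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).

[21] M. Tsang, New J. Phys. **19**, 023054 (2017); S. Zhou and L. Jiang, Phys. Rev. A **99**, 013808 (2019).

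[22] E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett. **84**, 2525 (2000); for points on the moment curve, see C. Bumgardner, arXiv:1205.4517.

[23] D. Layden, M. Chen, and P. Cappellaro, Phys. Rev. Lett. **124**, 020504 (2020).

[24] B. Bukh, J. Matoušek, and G. Nivasch, Discrete Comput. Geom. **43**, 321 (2010).

[25] C.-K. Li and N.-S. Sze, Proc. Amer. Math. Soc. **136**, 3013 (2008).

[26] M. H. Michael *et al.*, Phys. Rev. X **6**, 031006 (2016); A. Chiesa *et al.*, J. Phys. Chem. Lett. **11**, 8610 (2020).
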